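\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
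\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title[Difference systems on abelian varieties]{A classification of $(p,q)$-difference systems on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every integer $p\geq 2$, the Weierstrass zeta function satisfies a linear equation with elliptic coefficients for the operator $z\mapsto pz$. De Shalit classified consistent pairs of such systems for relatively prime $p$ and $q$, and deduced that two equations characterize the ring generated by $\zeta$, $z^{\pm1}$ and the elliptic functions. He left open whether multiplicative independence of $p$ and $q$ suffices.

We prove that it does. The classification extends to complex abelian varieties of every dimension, to all commuting isogenies that satisfy two conditions on their eigenvalues, and to systems with values in any linear algebraic group.
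\end{abstract}

\maketitle

\section{Introduction}
For a lattice $\Lambda\subset\bC$, let $K$ be the field of all functions that are elliptic with respect to some sublattice of finite index in $\Lambda$. The Weierstrass zeta function of $\Lambda$ is
\[
 \zeta(z)=\frac1z+\sum_{\lambda\in\Lambda\setminus\{0\}}\Big(\frac1{z-\lambda}+\frac1\lambda+\frac z{\lambda^2}\Big).
\]
It does not belong to $K$, but it has the following properties.
\begin{enumerate}
\item For $\lambda\in\Lambda$, the difference $\eta(\lambda)=\zeta(z+\lambda)-\zeta(z)$ is constant.
\item For every integer $p\geq2$, the function $\zeta(pz)-p\zeta(z)$ belongs to $K$.
\item Consequently, every $f\in K[z,z^{-1},\zeta]$ satisfies, for any two integers $p,q\geq2$, equations
\begin{equation}\label{eq:two}
 \sum_{j=0}^m a_j(z)f(p^jz)=0,\qquad \sum_{j=0}^n b_j(z)f(q^jz)=0
\end{equation}
with $a_j,b_j\in K$ and $a_mb_n\neq0$.
\end{enumerate}
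De Shalit \cite{dS2} proved the converse for \emph{relatively prime} $p$ and $q$: a Laurent series that satisfies \eqref{eq:two} lies in $K[z,z^{-1},\zeta]$. He derived this from a structure theorem for consistent pairs of linear systems, whose rank one case is in \cite{dS1}. In the introduction of \cite{dS2} he raises the question whether it is enough to assume that $p$ and $q$ are multiplicatively independent. A typical case is $p=6$, $q=10$, where the group generated by $p$ and $q$ contains no two relatively prime integers greater than one.

We answer this question affirmatively (Theorem~\ref{thm:elliptic}). Our main results, Theorems~\ref{thm:systems} and~\ref{thm:series}, go further in three ways. Firstly, the elliptic curve is replaced by an arbitrary complex abelian variety. Secondly, the systems may take values in any linear algebraic group. Abelian varieties and reductive groups are both proposed as future generalizations in \cite{dS2}. Thirdly, $p$ and $q$ need not be integers. They may be complex multiplications, non-scalar isogenies or automorphisms.

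Two lines of earlier work lead to these results. The first concerns pairs of equations with rational coefficients. B\'ezivin and Boutabaa \cite{BB} treated two dilations, Adamczewski and Bell \cite{AB} treated two Mahler operators, and Sch\"afke and Singer \cite{SS} proved the corresponding structure theorems. Multiplicative independence is the natural hypothesis there. In the elliptic case, de Shalit later obtained a theorem on algebraic independence \cite{dS3}, again for relatively prime $p$ and $q$. We do not discuss algebraic independence here.

The second line is the characterization of B-splines by Kamont and Passenbrunner \cite{KP}, whose argument resembles our proof in two steps. They use the fact that a finite set of zeros which is stable under power maps consists of roots of unity \cite[Proposition~3.10]{KP}. They also exclude superfluous breakpoints by refining one object along two different grids, whose open cells together cover the interval in question \cite[Proposition~4.1]{KP}. For us, the polar divisors of a system play the role of breakpoints. We show that a divisor which recurs under dilation lies over a torsion point of an elliptic curve. We then remove the poles along such divisors by dilating the system in two independent directions, and we cover the remaining points by a shift.

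Three ingredients are borrowed. The plan of attaching an invariant vector bundle to a system is de Shalit's \cite{dS2}. He constructs it from a solution near the origin, which we do not need. The comparison of limits along two half-planes of $\bZ^2$ comes from the rigidity theory of cocycles, see \cite{KNT,Schmidt}. The passage from semistable sheaves to flat bundles follows Simpson \cite[Theorem~2]{Simpson}.

Section~2 contains the statements. In Section~3 we determine the divisors that recur under dilation. In Section~4 we remove the poles of a system and obtain an invariant reflexive sheaf. This sheaf is identified in Section~5, which gives the classification. Power series and elliptic curves are treated in Section~6.

\section{Main results}
Let $V=\bC^g$ and let $\Lambda\subset V$ be a lattice such that $V/\Lambda$ is an abelian variety. We choose the coordinates so that $\sum_j z_j\overline{z_j'}$ is a polarization. From now on, a \emph{lattice} is a lattice $\Lambda'$ of $V$ contained in $\Lambda_\bQ=\bQ\Lambda$. We write $X_{\Lambda'}=V/\Lambda'$ and denote its function field by $K_{\Lambda'}$. The union $K$ of these fields is a field of meromorphic functions on $V$.

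Let $p,q\in\GL_g(\bC)$ be commuting matrices that map $\Lambda_\bQ$ onto itself, and let $\Gamma$ be the group they generate. The diagonal entries in a simultaneous triangular form are characters $\chi_1,\ldots,\chi_g$ of $\Gamma$. We impose two conditions.
\begin{enumerate}[(i)]
\item \emph{Independence condition:} for every $j$ and all $a,b\in\bZ$,
\[
 \chi_j(p)^a\chi_j(q)^b=1\quad\text{implies}\quad a=b=0.
\]
\item \emph{Modulus condition:} for all $j$ and $k$, including $j=k$, there is $\gamma\in\Gamma$ with
\[
 |\chi_j(\gamma)\chi_k(\gamma)|\neq1.
\]
\end{enumerate}
By (i), we have $\Gamma\cong\bZ^2$, and no $\gamma\neq1$ has a root of unity as an eigenvalue. Condition (ii) holds whenever $\Gamma$ contains an \emph{expanding} matrix, that is, one whose eigenvalues all have modulus greater than $1$. So both conditions hold for multiplicatively independent integers. They also hold for two independent units of a totally real cubic field, acting through the regular representation on the cube of an elliptic curve.

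Let $G$ be a linear algebraic group over $\bC$. A \emph{system} in $G$ is a pair $A_p,A_q\in G(K)$ with
\[
 A_p(qz)A_q(z)=A_q(pz)A_p(z).
\]
This is the consistency condition for the equations $Y(pz)=A_p(z)Y(z)$ and $Y(qz)=A_q(z)Y(z)$. A system extends uniquely to a family $(A_\gamma)_{\gamma\in\Gamma}$ with $A_{\gamma\delta}(z)=A_\gamma(\delta z)A_\delta(z)$. For $C\in G(K)$, the system $C(\gamma z)^{-1}A_\gamma(z)C(z)$ is called \emph{equivalent} to $(A_\gamma)$.

Let $\theta\neq0$ be a canonical theta function for the polarization, so that $\theta(z+\lambda)/\theta(z)$ is a constant multiple of $\exp(\pi\sum_jz_j\bar\lambda_j)$. The meromorphic vector $Z=(Z_1,\ldots,Z_g)$ with $Z_j=\partial_j\theta/(\pi\theta)$ replaces $\zeta$. It satisfies
\begin{equation}\label{eq:Z}
 Z(z+\lambda)=Z(z)+\bar\lambda,\qquad\lambda\in\Lambda.
\end{equation}
A \emph{standard pair} $(N,R)$ in $G$ consists of a linear map $N:\bC^g\to\operatorname{Lie}G$ with commuting nilpotent values and a homomorphism $R:\Gamma\to G(\bC)$ such that
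\begin{equation}\label{eq:pair}
 R(\gamma)N(u)R(\gamma)^{-1}=N(\bar\gamma u),\qquad\gamma\in\Gamma,\ u\in\bC^g.
\end{equation}
Here $\bar\gamma$ is the complex conjugate matrix.

\begin{prop}\label{prop:standard}
For every standard pair, the formula
\begin{equation}\label{eq:standard}
 A_\gamma(z)=e^{N(Z(\gamma z))}\,R(\gamma)\,e^{-N(Z(z))}
\end{equation}
defines a system in $G$.
\end{prop}
\begin{proof}
Consistency is clear. By \eqref{eq:pair}, we have $A_\gamma(z)=e^{N(Z(\gamma z)-\bar\gamma Z(z))}R(\gamma)$. By \eqref{eq:Z}, the vector $Z(\gamma z)-\bar\gamma Z(z)$ has the periods $\Lambda\cap\gamma^{-1}\Lambda$.
\end{proof}

Up to equivalence, there are no other systems.

\begin{thm}[Systems]\label{thm:systems}
Assume (i) and (ii). Then every system in $G$ is equivalent to a system of the form \eqref{eq:standard}. The standard pair $(N,R)$ is unique up to conjugation by $G(\bC)$.
\end{thm}

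Let $\Omega$ be the field of fractions of $\bC[[z_1,\ldots,z_g]]$. It contains all meromorphic germs at the origin. Denote by $\cH$ the ring of those $h\in\Omega$ for which the elements $h(\gamma z)$, $\gamma\in\Gamma$, span a finite-dimensional space over $\bC$.

\begin{thm}[Power Series]\label{thm:series}
Assume (i) and (ii). Then $f\in\Omega$ satisfies two equations of the form \eqref{eq:two} if and only if it lies in the ring generated by $K$, $Z_1,\ldots,Z_g$ and $\cH$.

If $\Gamma$ contains an expanding matrix, then $\cH$ consists of rational functions. If $p$ and $q$ are scalars, then $\cH$ is the linear span of the homogeneous rational functions.
\end{thm}

\begin{example}\label{ex:counter}
Neither condition can be omitted from Theorem~\ref{thm:systems}, even for $G=\GL_1$. The following systems are not equivalent to systems of the form \eqref{eq:standard}.
\begin{enumerate}[(a)]
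\item On the square of an elliptic curve, take $p=\operatorname{diag}(2,2)$, $q=\operatorname{diag}(2,3)$ and $A_p=A_q=\wp(z_1)$. Here (ii) holds and (i) fails.
\item For $\Lambda=\bZ[i]$, take $p=\frac{2+i}{2-i}$, $q=\frac{3+2i}{3-2i}$ and $A_\gamma(z)=\sigma(\gamma z)/\sigma(z)$, where $\sigma$ is the Weierstrass sigma function. Here (i) holds and (ii) fails.
\end{enumerate}
Both examples are verified in Appendix~\ref{app}.
\end{example}

\section{Periodic divisors}
In this section and the next, we assume only condition (i).

\subsection{Some facts about prime divisors.}
For lattices $\Lambda''\subset\Lambda'$, the unramified covering $X_{\Lambda''}\to X_{\Lambda'}$ maps prime divisors onto prime divisors. Let $\cD$ be the inverse limit of the discrete sets of prime divisors of the varieties $X_{\Lambda'}$. The elements of $\cD$ lying over one prime divisor of one $X_{\Lambda'}$ form a \emph{fibre}. The fibres are compact and open, and they form a base of the topology.

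Every $w\in\cD$ defines a discrete valuation $\ord_w$ of $K$, whose valuation ring we call $\cO_w$. For $f\in K^*$, the function $w\mapsto\ord_wf$ is locally constant and has compact support.

The group $\Gamma$ acts on $\cD$ through the isomorphisms $\gamma:X_{\Lambda'}\to X_{\gamma\Lambda'}$. The group
\[
 T=\varprojlim\Lambda_\bQ/\Lambda'
\]
of compatible systems of torsion points acts on $\cD$ and on $K$ by translation. It is the restricted product of the spaces $\Lambda\otimes\bQ_\ell$ over all primes $\ell$. We have $\gamma(w+t)=\gamma w+\gamma t$ and
\[
 \ord_wf(\gamma\,\cdot)=\ord_{\gamma w}f,\qquad\ord_wf(\cdot+t)=\ord_{w+t}f.
\]
An orbit of $T$ in $\cD$ will be called a \emph{class}. Deck transformations permute transitively the prime divisors above a given one. By compactness, each fibre is therefore contained in a class. This gives the following.

\begin{fact}\label{fact:classes}
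The classes are open and closed, and $\Gamma$ permutes them. A compact subset of $\cD$ meets only finitely many classes.
\end{fact}

\subsection{Linear classes.}\label{ss:linear}
Let $V_0\subset V$ be the tangent space of an abelian subvariety of codimension one. For $g=1$ this means $V_0=0$. The images of $V_0$ in the varieties $X_{\Lambda'}$ define an element $w_0\in\cD$. We call $c=w_0+T$ a \emph{linear class}.

Let $E=V/(V_0+\Lambda)$ and $F=\End(E)\otimes\bQ$. The field $F$ is $\bQ$ or imaginary quadratic, so its only units are roots of unity. The image of $\Lambda_\bQ$ in $V/V_0$ is isomorphic to $F^d$ with $d\in\{1,2\}$. The torsion translates of the image of $V_0$ in $X_{\Lambda'}$ correspond bijectively to the torsion points of $V/(V_0+\Lambda')$. In the limit we obtain a homeomorphism
\begin{equation}\label{eq:adelic}
 c\cong{\prod_\fp}'F_\fp^d,\qquad w\mapsto(w_\fp),
\end{equation}
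onto the restricted product over the finite places of $F$. The group $T$ acts on the right side through its natural projection.

The stabilizer $\Gamma_c$ of $c$ preserves $V_0$. It acts on $V/V_0$, and hence on \eqref{eq:adelic}, by a character $\chi:\Gamma_c\to F^*$. This character is the restriction of some $\chi_j$, so it is injective by (i).

\subsection{Classes with a non-trivial stabilizer.}
\begin{prop}\label{prop:periodic}
If a class $c$ satisfies $\gamma c=c$ for some $\gamma\in\Gamma\setminus\{1\}$, then $c$ is linear.
\end{prop}
\begin{proof}
Let $D\subset X_\Lambda$ be the prime divisor below an element of $c$, and let $\tilde D$ be an irreducible component of its preimage in $V$. The images of $\tilde D$ define an element of $c$. Hence $\gamma c=c$ implies
\begin{equation}\label{eq:Dtilde}
 \gamma\tilde D=\tilde D+\lambda\qquad\text{for some }\lambda\in\Lambda_\bQ.
\end{equation}
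The closed group $\Sigma=\{v\in V:\tilde D+v=\tilde D\}$ thus satisfies $\gamma\Sigma=\Sigma$. Its identity component $V_0$ is the tangent space of the stabilizer of $D$ in $X_\Lambda$. We divide by $V_0$ and keep the notation. Now $D$ has a finite stabilizer, $\Sigma$ is discrete, and still no eigenvalue of $\gamma$ is a root of unity.

Suppose that the quotient has dimension at least two. Then $D$ is not contained in a translate of a proper abelian subvariety, since it would equal this translate and have an infinite stabilizer. So the Albanese variety of a desingularization $D'$ of $D$ maps onto $X_\Lambda$, and the image of $\pi_1(D')$ has finite index in $\Lambda$. This image preserves $\tilde D$. Therefore $\Sigma$ is a lattice.

The effective divisor $\tilde D/\Sigma$ on $V/\Sigma$ has a trivial stabilizer, so it is ample \cite[\S6]{Mumford}. By \eqref{eq:Dtilde}, $\gamma$ preserves its positive definite Hermitian form. As $\gamma$ also preserves $\Sigma$, it has finite order, which is a contradiction.

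Thus the quotient has dimension one, and $\tilde D$ is a point $v$ with $(\gamma-1)v\in\Lambda_\bQ$. Since $\gamma-1$ is invertible on $\Lambda_\bQ$, we get $v\in\Lambda_\bQ$. This says that $c$ is the linear class of $V_0$.
\end{proof}

\begin{cor}\label{cor:empty}
Let $\gamma\in\Gamma\setminus\{1\}$. A compact open set $S\subset\cD$ with $\gamma S=S$ is empty.
\end{cor}
\begin{proof}
Suppose that $S$ meets a class $c$. By Fact~\ref{fact:classes}, we may replace $\gamma$ by a power so that $\gamma c=c$. Then $c$ is linear. Since $\chi(\gamma)$ is not a root of unity, there is a finite place $\fp$ with $|\chi(\gamma)|_\fp\neq1$. The open set $S\cap c$ contains a point $w$ with $w_\fp\neq0$. Its orbit $\{\gamma^nw:n\in\bZ\}$ is unbounded, which contradicts the compactness of $S\cap c$.
\end{proof}

\section{Invariant models}
A \emph{module} is a finite-dimensional $K$-vector space $M$ with an action of $\Gamma$ by additive maps $\Phi_\gamma$ such that $\Phi_\gamma(fm)=f(\gamma\,\cdot)\Phi_\gamma(m)$ for $f\in K$. A system in $\GL_r$ defines the module $K^r$ with
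\begin{equation}\label{eq:module}
 (\Phi_\gamma v)(z)=A_\gamma(z)^{-1}v(\gamma z).
\end{equation}
Every module arises in this way, and a change of basis corresponds to an equivalence of systems. We fix a module $M$. For a basis $e=(e_1,\ldots,e_r)$ of $M$ and $w\in\cD$, put $L^e_w=\cO_we_1+\cdots+\cO_we_r$.

\begin{defin}
A \emph{model} on an open set $U\subset\cD$ is a family $L=(L_w)_{w\in U}$ that coincides near each point of $U$ with $L^e$ for some basis $e$. If $U$ is also closed, we call $L$ \emph{coherent} if it coincides with a single $L^e$ outside a compact set.
\end{defin}

We have $L_w^e=L_w^{e'}$ exactly when the transition matrix lies in $\GL_r(\cO_w)$. This condition is locally constant in $w$ and holds outside a compact set. We obtain the following.

\begin{fact}\label{fact:agree}
The set where two models on $U$ differ is open and closed in $U$. In particular, two models that agree on a dense subset are equal. If both models are coherent, the set where they differ is compact.
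\end{fact}

The group $\Gamma$ acts on models by $(\gamma^*L)_w=\Phi_\gamma(L_{\gamma w})$. Note that $\gamma^*L^e=L^{\Phi_\gamma e}$. We look for a coherent model on $\cD$ that is invariant under $\Gamma$.

Fix a basis $e$ and write $L=L^e$. Let $S$ be a compact set outside which $p^*L=q^*L=L$. We view $\Gamma\cong\bZ^2$ as a graph in which $\gamma$ is joined to $\gamma p$ and $\gamma q$. In this graph, the complement of a square is connected, and so is every half-plane.

\begin{lem}\label{lem:constant}
For $w\in\cD$, the function $\gamma\mapsto(\gamma^*L)_w$ is constant on every connected subset of $\{\gamma\in\Gamma:\gamma w\notin S\}$.
\end{lem}
\begin{proof}
If $\gamma w\notin S$ and $\delta\in\{p,q\}$, then
\[
 ((\gamma\delta)^*L)_w=\Phi_\gamma\big((\delta^*L)_{\gamma w}\big)=\Phi_\gamma(L_{\gamma w})=(\gamma^*L)_w.\qedhere
\]
\end{proof}

The next lemma is the step in which independence takes the place of coprimality.

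\begin{lem}\label{lem:fixed}
If a class $c$ is fixed by $\Gamma$, then there is a $\Gamma$-invariant coherent model on $c$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:periodic}, the class is linear, and we use the notation of Section~\ref{ss:linear}. We give $F_\fr^d$ the maximum norm. Choose numbers $\rho_\fr>0$, equal to $1$ for almost all places $\fr$, such that $S\cap c$ lies in the compact set
\[
 S'=\{w\in c:|w_\fr|_\fr\leq\rho_\fr\text{ for all }\fr\}.
\]
For $w\in c$ put
\[
 H_\fr(w)=\{\gamma\in\Gamma:|\chi(\gamma)w_\fr|_\fr>\rho_\fr\}.
\]
This set is empty, a half-plane, or all of $\Gamma$. By Lemma~\ref{lem:constant}, the function $\gamma\mapsto(\gamma^*L)_w$ is constant on it.

\textsc{Part I: Two limits.}
The homomorphisms $\ord_\fr\circ\chi:\Gamma\to\bZ$ have a trivial common kernel, because $\chi$ is injective and $F$ has only finitely many units. So two of them, belonging to places $\fp$ and $\fq$, are linearly independent.

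On the dense open set $c_\fp=\{w\in c:w_\fp\neq0\}$, the set $H_\fp(w)$ is a half-plane that depends on $w$ in a locally constant way. Hence
\[
 L^\fp_w=(\gamma^*L)_w,\qquad\gamma\in H_\fp(w),
\]
defines a model on $c_\fp$. It is $\Gamma$-invariant, since $\gamma\in H_\fp(\delta w)$ is equivalent to $\gamma\delta\in H_\fp(w)$. We define $L^\fq$ on $c_\fq$ in the same way. Two half-planes whose boundaries are not parallel have a common point in $\Gamma$. Therefore
\begin{equation}\label{eq:overlap}
 L^\fp=L^\fq\qquad\text{on }c_\fp\cap c_\fq.
\end{equation}
If $w\in c_\fp\cap c_\fq$ lies outside $S'$, then $1\in H_\fr(w)$ for some $\fr$. The set $H_\fr(w)$ meets at least one of $H_\fp(w)$ and $H_\fq(w)$. Thus
\begin{equation}\label{eq:outside}
 L^\fp=L\qquad\text{on }(c_\fp\cap c_\fq)\setminus S'.
\end{equation}

\textsc{Part II: A period of $L^\fq$.}
Choose $\gamma\in\Gamma$ with $|\chi(\gamma)|_\fp=1$ and $|\chi(\gamma)|_\fq>1$. For each $w\in c_\fq$ we then have
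\begin{equation}\label{eq:limit}
 L^\fq_w=((\gamma^n)^*L)_w\qquad\text{for all large }n.
\end{equation}
Let $B$ be the matrix that expresses the basis $\Phi_\gamma e$ in terms of $e$, and let $\Lambda'$ be a lattice of periods of $B$.

Let $\ell$ be the prime number below $\fp$. Consider the $\gamma$-stable direct summand of $\Lambda\otimes\bQ_\ell$ that belongs to the eigenvalues of $\ell$-adic absolute value $1$. All $\gamma$-orbits in this summand are bounded. The projection of $\Lambda\otimes\bQ_\ell$ onto $\prod_{\fr\mid\ell}F_\fr^d$ commutes with $\gamma$, so the image of the summand contains $F_\fp^d$. We can thus choose $t$ in the summand whose image is a non-zero element of $F_\fp^d$. After multiplying $t$ by a power of $\ell$, we have $\gamma^jt\in\Lambda'\otimes\bZ_\ell$ for all $j\geq0$. Consequently, translation by $t$ fixes all the matrices $B(\gamma^jz)$ with $j\geq0$.

Define $\Psi(\sum f_ie_i)=\sum f_i(\cdot+t)e_i$. For a model $L'$, the formula $(t^*L')_w=\Psi(L'_{w+t})$ gives a model on the shifted domain. The matrix that expresses $\Phi_\gamma^ne$ in terms of $e$ is a product of the $B(\gamma^jz)$ with $0\leq j<n$. So $\Psi$ fixes the basis $\Phi_\gamma^ne$, and $t^*$ fixes the model $(\gamma^n)^*L$. Since translation by $t$ preserves $c_\fq$, equation \eqref{eq:limit} yields
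\begin{equation}\label{eq:period}
 t^*L^\fq=L^\fq\qquad\text{on }c_\fq.
\end{equation}

\textsc{Part III: Gluing.}
The models $L^\fp$ and $t^*L^\fp$ are defined on $c_\fp$ and $c_\fp-t$, respectively. These two open sets cover $c$. By \eqref{eq:overlap} and \eqref{eq:period}, the two models agree at all points of the overlap that lie in $c_\fq$. By Fact~\ref{fact:agree}, they agree on the whole overlap, so they define a model on $c$.

This model is $\Gamma$-invariant on the dense set $c_\fp$, and hence everywhere. By \eqref{eq:outside} and density, it agrees with $L$ outside $S'$. It is therefore coherent.
\end{proof}

\begin{thm}\label{thm:model}
Assume (i). Then every module has exactly one $\Gamma$-invariant coherent model on $\cD$.
\end{thm}
\begin{proof}
Two coherent models that are invariant under the same $\gamma\neq1$ differ on a compact open $\gamma$-invariant set. By Corollary~\ref{cor:empty}, they are equal. This proves uniqueness, on $\cD$ and on any invariant union of classes.

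For existence, we treat each set $\Gamma c$ separately, where $c$ is a class. If $\Gamma c$ does not meet $S$, then $L$ is already invariant there. Only finitely many sets $\Gamma c$ remain. It suffices to find an invariant coherent model on each of them. We distinguish cases according to the rank of $\Gamma_c$.

\textsc{Case I}: $\Gamma_c$ is trivial. The set of $\gamma$ for which $\gamma c$ meets $S$ is finite, so it lies in a square $Q$. By Lemma~\ref{lem:constant}, the models $\gamma^*L$ with $\gamma\notin Q$ all have the same restriction $L'$ to $c$. Extend $L'$ to an invariant model on $\Gamma c$. The extension equals $L$ on $\gamma c$ for $\gamma\notin Q$. On each of the finitely many other classes it is the restriction of some $\delta^*L$. Hence it is coherent.

\textsc{Case II}: $\Gamma_c$ has rank one. The set of $\gamma$ for which $\gamma c$ meets $S$ is a finite union of cosets of $\Gamma_c$. It lies in a strip $Q$ parallel to $\Gamma_c$, which is again a finite union of cosets. The complement of $Q$ consists of two $\Gamma_c$-invariant half-planes. By Lemma~\ref{lem:constant}, the restriction of $\gamma^*L$ to $c$ is constant on each half-plane. This gives two coherent $\Gamma_c$-invariant models on $c$, which are equal by uniqueness. Their common value extends to an invariant model on $\Gamma c$. It is coherent for the same reason as in Case~I.

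\textsc{Case III}: $\Gamma_c$ has rank two. Then $\Gamma c$ consists of finitely many classes, all fixed by $\Gamma_c$. A pair of generators of $\Gamma_c$ satisfies (i). Lemma~\ref{lem:fixed}, applied to this pair, gives a coherent $\Gamma_c$-invariant model $L'$ on $\Gamma c$. For $\gamma\in\Gamma$, the model $\gamma^*L'$ has the same properties. By uniqueness, $\gamma^*L'=L'$.
\end{proof}

\section{Unipotent bundles and the proof of Theorem~\ref{thm:systems}}
From now on we assume both (i) and (ii). Let $M$ be a non-zero module, and let $L$ now denote its invariant coherent model.

By compactness, $L$ is given by one basis $e$ outside finitely many disjoint fibres, and by one further basis on each of these fibres. Choose a lattice $\Lambda'$ so small that the transition matrices have entries in $K_{\Lambda'}$ and that these fibres are unions of fibres over $X_{\Lambda'}$. Let $M'$ be the $K_{\Lambda'}$-span of $e$. For a prime divisor $D$ of $X_{\Lambda'}$, the set $L_D=L_w\cap M'$ is the same for all $w$ above $D$. The formula
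\[
 \cE(U)=\{m\in M':m\in L_D\text{ for all }D\text{ that meet }U\}
\]
defines a coherent reflexive sheaf on $X_{\Lambda'}$, whose stalk at the generic point of $D$ is $L_D$. Passing to a smaller lattice replaces $\cE$ by its pull-back. The invariance of $L$ means that, for each $\gamma$, the map $\Phi_\gamma$ identifies $\gamma^*\cE$ with $\cE$ on a sufficiently high common covering.

We represent real cohomology classes by translation invariant forms on $V$, and first Chern classes also by Hermitian forms. These representatives do not change under coverings. The Hermitian form of an effective divisor is positive semidefinite.

Choose a basis $v_1,\ldots,v_g$ of $V$ such that $v_j$ is a common generalized eigenvector of $\Gamma$ for the character $\chi_j$. Let $\omega$ be the translation invariant K\"ahler form for which this basis is orthonormal. Degrees and slope stability refer to $\omega$.

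\begin{lem}\label{lem:semistable}
The sheaf $\cE$ is semistable of degree zero. If $g\geq2$, then $\ch_2(\cE)\cdot\omega^{g-2}=0$.
\end{lem}
\begin{proof}
The degree of a sheaf $\cF$ is a positive multiple of $\sum_jc_1(\cF)(v_j,v_j)$. For a translation invariant $4$-form $\alpha$, the number $\alpha\cdot\omega^{g-2}$ is a multiple of $\sum_{j<k}\alpha(v_j,iv_j,v_k,iv_k)$.

Given $j$ and $k$, condition (ii) provides $\gamma$ with $|\chi_j(\gamma)\chi_k(\gamma)|<1$. Since $\|\gamma^nv_j\|=O(n^g|\chi_j(\gamma)|^n)$, we have
\begin{equation}\label{eq:contract}
 \|\gamma^nv_j\|\,\|\gamma^nv_k\|\to0\qquad\text{as }n\to\infty.
\end{equation}
The forms $c_1(\cE)$ and $\ch_2(\cE)$ are $\Gamma$-invariant. By \eqref{eq:contract}, all terms of the corresponding sums vanish.

It remains to prove semistability. Embed $\cE$ in $H^{\oplus m}$, where $H$ is an ample line bundle. If $\cF\subset\cE$ has rank $s$, there is a non-zero map $\det\cF\to H^{\otimes s}$. Hence $c_1(\cF)\leq s\,c_1(H)$ as Hermitian forms. The same bound holds for subsheaves of the pull-back of $\cE$ to any covering. In particular it holds for $(\gamma^{-1})^*\cF$, for every $\gamma\in\Gamma$. Evaluating at $\gamma v_j$ and using \eqref{eq:contract} with $j=k$, we get
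\[
 c_1(\cF)(v_j,v_j)\leq s\inf_{\gamma\in\Gamma}c_1(H)(\gamma v_j,\gamma v_j)=0.
\]
Thus $\deg\cF\leq0$.
\end{proof}

We need the following result of Bando and Siu \cite[Theorem~3 and Corollary~3]{BS}.

\begin{thm}\label{thm:BS}
Let $\cG$ be a stable reflexive sheaf of rank $s$ on a compact K\"ahler manifold $(X,\omega)$ of dimension $g\geq2$. Put $\Delta=2sc_2(\cG)-(s-1)c_1(\cG)^2$. Then $\Delta\cdot\omega^{g-2}\geq0$. If equality holds, then $\cG$ is locally free and has a projectively flat Hermite--Einstein connection.
\end{thm}

If equality holds and $c_1(\cG)=0$ in real cohomology, the curvature of this connection is a harmonic exact scalar form. The connection is then flat and unitary.

\begin{lem}\label{lem:unipotent}
After passing to a smaller lattice, $\cE$ is a vector bundle that is an iterated extension of trivial line bundles.
\end{lem}
\begin{proof}
Take a Jordan--H\"older filtration of $\cE$. Its quotients $Q_i$ are torsion-free and stable of degree zero. We first show that $\cE$ is an iterated extension of line bundles $P_i\in\Pic^0(X_{\Lambda'})$. For $g=1$ this holds because stable bundles of degree zero on an elliptic curve have rank one \cite{Atiyah}.

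Let $g\geq2$. The double dual $P_i$ of $Q_i$ is stable of degree zero. Let $s_i$ be its rank and $\Delta_i$ its class from Theorem~\ref{thm:BS}. Let $Y_i$ be the effective cycle of codimension two defined by $P_i/Q_i$. Lemma~\ref{lem:semistable} gives
\[
 0=\sum_i\ch_2(Q_i)\cdot\omega^{g-2}
 =\sum_i\Big(\frac{c_1(P_i)^2}{2s_i}-\frac{\Delta_i}{2s_i}-[Y_i]\Big)\cdot\omega^{g-2}.
\]
By the Hodge--Riemann relations, $c_1(P_i)^2\cdot\omega^{g-2}\leq0$, with equality only if $c_1(P_i)=0$. So every term on the right is non-positive, and all of them vanish. By Theorem~\ref{thm:BS}, $P_i$ comes from a unitary representation of $\Lambda'$. Stability makes this representation irreducible, so $P_i$ is a line bundle in $\Pic^0$.

Since $Y_i=0$, we have $Q_i=P_i$ on a Zariski open set $U$ whose complement has codimension at least three. For a vector bundle $\cG$, the restriction map $H^1(X_{\Lambda'},\cG)\to H^1(U,\cG)$ is then bijective. Thus the successive extensions that form $\cE|_U$ extend to $X_{\Lambda'}$. The resulting bundle equals $\cE$, because both sheaves are reflexive.

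The $P_i$ are the Jordan--H\"older factors of $\cE$, and this description is compatible with pull-back by isogenies. So $\Gamma$ permutes their classes in $\varinjlim\Pic^0(X_{\Lambda''})$, and some $\gamma\neq1$ fixes all these classes. Pull-back on $\Pic^0$ is additive in the homomorphism. Hence $(\gamma-1)^*P_i$ is trivial on a covering. As $\gamma-1$ is invertible on $\Lambda_\bQ$, the bundle $P_i$ is itself trivial on a covering.
\end{proof}

Let $W$ be a finite-dimensional complex vector space, and let $N:\bC^g\to\End W$ be linear with commuting nilpotent values. Denote by $\cE_N$ the bundle on $X_{\Lambda'}$ whose local sections are the holomorphic $W$-valued functions $h$ with
\begin{equation}\label{eq:quasi}
 h(z+\lambda)=e^{-N(\bar\lambda)}h(z),\qquad\lambda\in\Lambda'.
\end{equation}
The next lemma is classical. We include the short proof.

\begin{lem}\label{lem:EN}
\begin{enumerate}[(a)]
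\item Every iterated extension of trivial line bundles on $X_{\Lambda'}$ is isomorphic to some $\cE_N$.
\item An entire function $h$ that satisfies \eqref{eq:quasi} is constant, and $N(u)h=0$ for all $u$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The bundle is smoothly trivial, and its holomorphic structure is $\bar\partial-a$. Here $a$ is a strictly upper triangular matrix of $(0,1)$-forms with $\bar\partial a=a\wedge a$.

Suppose that the entries on the first $k-1$ superdiagonals have constant coefficients. If $b$ is an entry on the $k$th superdiagonal, then $\bar\partial b$ has constant coefficients. Their mean values are zero, so $\bar\partial b=0$. Hence $b$ is a constant form plus $\bar\partial\varphi$ for a smooth function $\varphi$. A unipotent change of frame removes the terms $\bar\partial\varphi$ without affecting the earlier superdiagonals.

By induction we reach $a=\sum_jN_j\,d\bar z_j$ with constant matrices $N_j$. They commute because $a\wedge a=0$. Put $N(u)=\sum_ju_jN_j$. The holomorphic sections are the periodic functions $e^{N(\bar z)}h(z)$ with $h$ holomorphic, and periodicity amounts to \eqref{eq:quasi}.

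(b) By \eqref{eq:quasi}, $h$ has polynomial growth, so it is a polynomial. Both sides of \eqref{eq:quasi} are then polynomials in the real coordinates of $\lambda$, and the identity holds for all $\lambda\in V$. Applying $\partial/\partial\bar\lambda_j$ at $\lambda=0$ for each $j$ gives $N(u)h=0$. It follows that $h(z+\lambda)=h(z)$ for all $\lambda\in V$.
\end{proof}

Let $\mathscr C$ be the category of triples $(W,N,R)$, where $(N,R)$ is a standard pair in $\GL(W)$. Its morphisms are the linear maps that intertwine both $N$ and $R$. Tensor products are formed with $N\otimes1+1\otimes N'$ and $R\otimes R'$. Formulas \eqref{eq:standard} and \eqref{eq:module} make $W\otimes K$ a module, which we call $M(W,N,R)$. This construction respects tensor products.

\begin{thm}\label{thm:equivalence}
The functor $(W,N,R)\mapsto M(W,N,R)$ is an equivalence between $\mathscr C$ and the category of modules.
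\end{thm}
\begin{proof}
The substitution $h=e^{-N(Z)}v$ identifies $M(W,N,R)$ with the space of meromorphic functions $h$ that satisfy \eqref{eq:quasi} for some lattice. The action becomes
\begin{equation}\label{eq:action}
 (\Phi_\gamma h)(z)=R(\gamma)^{-1}h(\gamma z).
\end{equation}

Suppose that $h$ is fixed by $\Gamma$. The set of $w\in\cD$ along which $h$ has a pole, as a section of $\cE_N$, is compact, open and invariant. By Corollary~\ref{cor:empty}, $h$ is entire. By Lemma~\ref{lem:EN}(b), it is a constant vector, annihilated by $N$ and fixed by $R$.

A morphism $M(W',N',R')\to M(W,N,R)$ is a $\Gamma$-fixed element of the module attached to $\operatorname{Hom}(W',W)$, with the operators
\[
 \varphi\mapsto N(u)\varphi-\varphi N'(u),\qquad\varphi\mapsto R(\gamma)\varphi R'(\gamma)^{-1}.
\]
By the previous paragraph, it comes from a unique morphism in $\mathscr C$. So the functor is fully faithful.

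Now let $M$ be any module. By Lemmas~\ref{lem:unipotent} and~\ref{lem:EN}(a), its sheaf $\cE$ is isomorphic to some $\cE_N$. This identifies the $K$-space $M$ with the meromorphic solutions of \eqref{eq:quasi} for sufficiently small lattices. By semilinearity, $(\Phi_\gamma h)(z)=B_\gamma(z)h(\gamma z)$ for an invertible meromorphic matrix $B_\gamma$. For $\lambda$ in a small lattice,
\[
 B_\gamma(z+\lambda)=e^{-N(\bar\lambda)}B_\gamma(z)e^{N(\bar\gamma\bar\lambda)}.
\]
The model is invariant, so $B_\gamma$ has no polar divisor and is entire. Lemma~\ref{lem:EN}(b), applied to $\End W$, shows that $B_\gamma$ is constant and that $N(u)B_\gamma=B_\gamma N(\bar\gamma u)$. Hence $R(\gamma)=B_\gamma^{-1}$ is a homomorphism that satisfies \eqref{eq:pair} and \eqref{eq:action}. Thus $M\cong M(W,N,R)$.
\end{proof}

\begin{rem}
De Shalit \cite{dS2} also asks for a direct, functorial construction of the vector bundle attached to a module. Theorem~\ref{thm:model} characterizes the invariant bundle without any choices, and Theorem~\ref{thm:equivalence} shows that it depends functorially on $M$.
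\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:systems}]
For $G=\GL_r$, this is Theorem~\ref{thm:equivalence}. For general $G$ we use two facts about the category of its algebraic representations \cite[Theorem~3.2 and Proposition~2.8]{DM}. Every fibre functor over $\bC$ is isomorphic to the forgetful functor. For every commutative $\bC$-algebra $K'$, the group of tensor automorphisms of $U\mapsto U\otimes K'$ is $G(K')$.

A system $(A_\gamma)$ in $G$ makes $U\otimes K$ a module for each representation $U$ of $G$. By Theorem~\ref{thm:equivalence}, there are an exact faithful tensor functor $U\mapsto(W_U,N_U,R_U)$ and natural isomorphisms
\[
 C_U:M(W_U,N_U,R_U)\to U\otimes K
\]
that respect tensor products. By the first fact, we may assume that $W_U=U$. By the second, the families $C_U$, $R_U(\gamma)$ and $e^{N_U(u)}$ come from an element $C\in G(K)$, a homomorphism $R:\Gamma\to G(\bC)$ and an algebraic homomorphism $u\mapsto e^{N(u)}$ from $\bC^g$ to $G$. Then $(N,R)$ is a standard pair. Since the $C_U$ are isomorphisms of modules, $C(\gamma z)^{-1}A_\gamma(z)C(z)$ is the system \eqref{eq:standard}.

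Suppose that $C\in G(K)$ transforms the system of $(N,R)$ into that of $(N',R')$. Apply full faithfulness in a faithful representation of $G$. It shows that $e^{-N(Z)}Ce^{N'(Z)}$ is constant and conjugates $(N',R')$ to $(N,R)$. Evaluating at a general point of $V$, we see that this constant lies in $G(\bC)$.
\end{proof}

\section{Power series --- The proof of Theorem~\ref{thm:series}}
\begin{lem}\label{lem:rational}
Let $\gamma\in\GL_g(\bC)$ be expanding. Let $U\subset\Omega$ be a finite-dimensional $\bC$-subspace that is stable under $h\mapsto h\circ\gamma$. Then $U$ consists of rational functions. If $\gamma$ is a scalar, they are sums of homogeneous rational functions.
\end{lem}
\begin{proof}
The eigenvalues of $\gamma$ on homogeneous polynomials of degree $n$ have modulus at least $\kappa^n$, for some $\kappa>1$. So any non-zero polynomial in the operator $h\mapsto h\circ\gamma$ is invertible in all large degrees. It follows that a finite-dimensional $\gamma$-stable subspace of $\bC[[z]]$ consists of polynomials.

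The ring $\bC[[z]]$ is factorial. Hence the ideal $\{a\in\bC[[z]]:aU\subset\bC[[z]]\}$ has a single generator $a\neq0$. The ideal is $\gamma$-invariant, so $a\circ\gamma=\mu e^{b}a$ with $\mu\in\bC^*$, $b\in\bC[[z]]$ and $b(0)=0$. We solve $b=b'\circ\gamma-b'$ degree by degree and replace $a$ by $ae^{-b'}$. Then $a\circ\gamma=\mu a$.

Both $\bC a$ and $aU$ are now $\gamma$-stable, so they consist of polynomials. If $\gamma$ is a scalar, then $a$ is homogeneous, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Let $f\neq0$ satisfy \eqref{eq:two}. The $K$-span of the elements $f(p^jq^kz)$ with $0\leq j<m$ and $0\leq k<n$ is stable under $p$ and $q$. As it has finite dimension, it is stable under $\Gamma$.

Write a basis of this space as a column $Y$. The equations $Y(\gamma z)=A_\gamma(z)Y(z)$ define a system. By Theorem~\ref{thm:systems}, we can choose the basis so that this system is \eqref{eq:standard}. Then $h=e^{-N(Z)}Y$ satisfies $h(\gamma z)=R(\gamma)h(z)$, so its entries lie in $\cH$. The entries of $e^{N(Z)}$ are polynomials in $Z$, and $f$ is a $K$-linear combination of the entries of $Y=e^{N(Z)}h$. Thus $f$ lies in the stated ring.

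Conversely, the elements of $\Omega$ whose $\Gamma$-orbits span finite-dimensional spaces over $K$ form a ring. Each of them satisfies equations of the form \eqref{eq:two}. This ring contains $K$ and $\cH$. It contains the $Z_j$ because $Z(\gamma z)-\bar\gamma Z(z)\in K^g$.

The assertions about $\cH$ follow from Lemma~\ref{lem:rational}. If $p$ and $q$ are scalars, then (ii) provides an expanding element, and every homogeneous rational function belongs to $\cH$.
\end{proof}

We finish with the case $g=1$, which answers the question from the introduction.

\begin{thm}[Elliptic Curves]\label{thm:elliptic}
Let $\Lambda\subset\bC$ be a lattice. Let $p,q\in\bC^*$ be multiplicatively independent, with $p\Lambda\subset\Lambda$ and $q\Lambda\subset\Lambda$.
\begin{enumerate}[(a)]
\item A Laurent series satisfies two equations of the form \eqref{eq:two} if and only if it belongs to $K[z,z^{-1},\zeta]$.
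\item If $p$ and $q$ are integers, every system in $\GL_r$ is equivalent to one of the form
\[
 A_\gamma(z)=e^{\zeta(\gamma z)N_0}R(\gamma)e^{-\zeta(z)N_0}.
\]
Here $N_0$ is a nilpotent matrix, and $R:\Gamma\to\GL_r(\bC)$ is a homomorphism with $R(\gamma)N_0R(\gamma)^{-1}=\gamma N_0$.
\end{enumerate}
\end{thm}
\begin{proof}
Condition (i) is the hypothesis. Since $p$ is not a root of unity, we have $|p|^2=[\Lambda:p\Lambda]>1$, so (ii) holds too.

By Legendre's relation, $\eta$ and $\lambda\mapsto\lambda$ form a basis of $\operatorname{Hom}(\Lambda,\bC)$. Hence \eqref{eq:Z} gives $Z=c_1\zeta+c_2z+\varphi$ with constants $c_1\neq0$ and $c_2$, and with $\varphi\in K$. Part (a) now follows from Theorem~\ref{thm:series}, because $\cH=\bC[z,z^{-1}]$.

For (b), apply Theorem~\ref{thm:systems}. The equivalence given by $C=e^{N(\varphi)}$ removes $\varphi$ from \eqref{eq:standard}. The term $c_2z$ cancels by \eqref{eq:pair}, since $\bar\gamma=\gamma$. It remains to put $N_0=N(c_1)$.
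\end{proof}

\appendix
\section{Verification of Example~\ref{ex:counter}}\label{app}
For $G=\GL_1$, a standard pair has $N=0$. So it suffices to show that $A_p$ is not of the form $\mu\,C(pz)/C(z)$ with $\mu\in\bC^*$ and $C\in K^*$.

\subsection{Failure of the independence condition.}
In (a), both sides of the consistency condition equal $\wp(2z_1)\wp(z_1)$. Suppose that $\wp(z_1)=\mu\,C(2z)/C(z)$. Let $C_0(z_1)z_2^m$ be the leading term of the Laurent expansion of $C$ along $z_2=0$. Then
\[
 \wp(z_1)=2^m\mu\,C_0(2z_1)/C_0(z_1).
\]
The right side is holomorphic at $0$ and the left side is not.

\subsection{Failure of the modulus condition.}
In (b), unique factorization in $\bZ[i]$ shows that $p$ and $q$ are multiplicatively independent. For this lattice we have $\eta(\lambda)=\pi\bar\lambda$, so
\[
 \sigma(z+\lambda)=e^{\pi\bar\lambda(z+\lambda/2)}\sigma(z),\qquad\lambda\in2\Lambda.
\]
Since $|\gamma|=1$, the factor does not change when $(z,\lambda)$ is replaced by $(\gamma z,\gamma\lambda)$. Hence $A_\gamma\in K$, and consistency is clear.

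Suppose that $A_p(z)=\mu\,C(pz)/C(z)$. Then $h=\sigma/C$ satisfies $h(pz)=\mu h(z)$. As $p$ is not a root of unity, $h$ is a monomial $az^m$. So the elliptic function $C=\sigma/(az^m)$ has no pole outside the origin and must be constant. This is impossible, because $\sigma$ vanishes on $\Lambda$.

\end{document}
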